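# Hybrid coding solves two-stage LQG teams in high dimension, and gives the exact second-order cost in Witsenhausen's counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the many-copy limit of every nondegenerate two-stage linear–quadratic–Gaussian (LQG) team, allowing the first controller also to send a message. Gaussian hybrid coding is optimal, and the optimal cost is the value of a convex program. This settles the information-embedding problem of Grover, Wagner and Sahai and the noisy state-amplification problem of Bandemer, Tian and Shamai. For Witsenhausen's counterexample in dimension $n$, we show that the optimal cost exceeds its limit by $(C+o(1))\sqrt{\log n/n}$, and we determine $C$.

## 1. The problems and what was known

In the hybrid coding of Minero, Lim and Kim [1], a single codeword $U^n$ both quantizes the source $S^n$ and is decoded from the channel output $Y^n$. The channel input is a symbolwise function of $(U,S)$, and the estimate is a symbolwise function of $(U,Y)$. The scheme works when $I(U;S)<I(U;Y)$. We apply this idea to decentralized control, where the quantity to be estimated depends on the encoder's own action.

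The basic example is Witsenhausen's counterexample [2] in dimension $n$. With $G,Z$ independent standard Gaussian vectors in $\mathbb R^n$ and $k,\sigma>0$, its value is

$$J_n=\inf_{f,g}\ \frac1n\,\mathbb E\Big[k^2|X-\sigma G|^2+|X-g(X+Z)|^2\Big],\qquad X=f(G).$$

The best previous results that I know of are as follows.

* **Information embedding.** Grover, Wagner and Sahai [4] require $X$ also to carry a message of rate $R$. They solved the case of zero estimation error. In general they determined the optimal cost within a factor of 16, and numerically within 1.3 when $R=0$.
* **Noisy state amplification.** The receiver decodes a message and estimates an additive Gaussian state that the sender sees through noise. The noiseless case was solved in [9]. Bandemer, Tian and Shamai [10] found the extreme points of the tradeoff. They left open a gap between their inner bound and their two outer bounds.
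* **The limit of $J_n$.** Grover and Sahai [3] combined linear control with dirty-paper coding [14]. Choudhuri and Mitra [5] reported that this combination is asymptotically optimal; see the account in [6]. I do not claim this zero-rate, first-order case as new.
* **Finite $n$.** Grover, Park and Sahai [7] determined $J_n$ within constant factors. For $n=1$, Lu and Li [8] found exactly when linear strategies are optimal.
* **Other two-stage teams.** Bansal and Başar [11] proved affine optimality for a scalar family whose cost has no product of the two decisions.

**What is new.** Theorem 1 and Corollary 2 solve the general problem, with vector states, actions and observations, arbitrary nonnegative quadratic costs, and any message rate. Corollary 3 closes the gaps in [4] and [10]. Theorem 4 gives the exact second-order term of $J_n$. The value of $J_1$ in the nonlinear regime remains open.

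Logarithms are natural, $\preceq$ is the positive semidefinite order, and strategies are measurable with finite second moments.

## 2. Results

Let $S_i\sim N(0,\Sigma_S)$ in $\mathbb R^d$, with $\Sigma_S\succ0$, and let $Z_i\sim N(0,I)$, for $1\le i\le n$. Let $M$ be uniform on $\lceil e^{nR}\rceil$ messages, where $R\ge0$. All these variables are independent.

The encoder maps $(M,S^n)$ to actions $X_1,\dots,X_n\in\mathbb R^p$. The decoder observes

$$Y_i=HV_i+Z_i,\qquad V_i=\binom{S_i}{X_i},\qquad H=[H_S\ \ H_X],\quad H_X\ne0,$$

and computes $\hat M$ and $\hat V^n$ from $Y^n$.

Write $\mathsf C(V)=\frac1n\sum_i\mathbb E V_iV_i^{\top}$. Call $(R,\Sigma,K)$ *achievable* if some sequence of codes satisfies

$$\Pr(\hat M\neq M)\to0,\qquad \mathsf C(V)\to\Sigma,\qquad \mathsf C(V-\hat V)\preceq K+o(1)I.$$

Set $\Sigma_Y=I+H\Sigma H^\top$ and $\Lambda(\Sigma)=\Sigma-\Sigma H^\top\Sigma_Y^{-1}H\Sigma$. The subscript $SS$ denotes the upper left $d\times d$ block.

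**Theorem 1.** *Let $\Sigma\succeq0$ with $\Sigma_{SS}=\Sigma_S$. The following are equivalent.*

**(a)** *$(R,\Sigma,K)$ is achievable.*

**(b)** *Some $K_0\succeq0$ satisfies*

$$K_0\preceq K,\qquad K_0\preceq\Lambda(\Sigma),\qquad \det (K_0)_{SS}\,\det\Sigma_Y\ge e^{2R}\det\Sigma_S.$$

**(c)** *Some $(d+p)\times d$ matrix $B=\binom{B_S}{B_X}$ satisfies*

$$BB^\top\preceq\Sigma,\qquad K_B:=B(I+B^\top H^\top HB)^{-1}B^\top\preceq K,$$

$$\frac{(\det B_S)^2\,\det\Sigma_Y}{\det(I+B^\top H^\top HB)}\ge e^{2R}\det\Sigma_S. \tag{1}$$

In a *two-stage LQG team*, nature draws a centered Gaussian vector $\omega$. The first controller sees a linear function $S$ of $\omega$ and chooses $X$. The second sees $H_XX+L\omega$ and chooses $X'$. The cost is a positive semidefinite quadratic form in $(\omega,X,X')$.

Call the team *nondegenerate* if $H_X\neq0$ and both $\operatorname{Cov}(S)$ and $\operatorname{Cov}(L\omega\mid S)$ are nonsingular. In the $n$-copy problem, each controller sees its observations of $n$ independent copies before acting.

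**Corollary 2.** *Every nondegenerate team reduces to the model above with $R=0$ and cost $c_0+\operatorname{tr}Q_1\Sigma+\operatorname{tr}Q_2K$, where $Q_1,Q_2\succeq0$. Its optimal cost per copy converges to the value of the convex program*

$$\inf\ c_0+\operatorname{tr}Q_1\Sigma+\operatorname{tr}Q_2K$$

*over $\Sigma,K\succeq0$ with $\Sigma_{SS}=\Sigma_S$ and*

$$\begin{pmatrix}\Sigma-K&\Sigma H^\top\\ H\Sigma&\Sigma_Y\end{pmatrix}\succeq0,\qquad \log\det K_{SS}+\log\det\Sigma_Y\ge\log\det\Sigma_S.$$

*This value is a lower bound for every $n$.*

Now take $S\sim N(0,\sigma^2)$ and $Y=X+Z$ scalar. Let $P$ bound the asymptotic mean square of $X-S$. Let $D$ bound the asymptotic mean square error in estimating $\gamma_0S+\gamma_1X$.

**Corollary 3.** *The triple $(R,P,D)$ is achievable if and only if there are $t>0$ and $r\in(-1,1)$ with $\tau:=t^2(1-r^2)\ge e^{2R}$ and*

$$D\ge\Big(\frac{\gamma_0\sigma e^R}{t}+\gamma_1r\Big)^2,$$

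$$P\ge\sigma^2+t^2-1-\frac{2\sigma t}{\tau}\Big(e^Rr+\sqrt{(\tau-1)(\tau-e^{2R})}\Big).$$

The choice $(\gamma_0,\gamma_1)=(0,1)$ is the information-embedding problem of [4]. Section 4 shows that the problem of [10] is also a special case.

For Witsenhausen's problem, define

$$\Phi(t,r)=k^2\Big[(t-\sigma)^2-1+\frac{2\sigma}{t(1+r)}\Big]+r^2,\qquad \theta=1-r^2-t^{-2}.$$

The function $\Phi$ is strictly convex and coercive on the convex set $\{t\ge1,\ r\ge0,\ \theta\ge0\}$. Let $(t,r)$ be its minimizer there, and put $J_\infty=\Phi(t,r)$.

**Theorem 4.** *For every $n$, $J_n\ge J_\infty$, with equality if $\theta=0$. If $\theta>0$, then*

$$\boxed{\,J_n=J_\infty+\big(2r(1+r)+o(1)\big)\sqrt{\theta\Big(1-\frac\theta2\Big)\frac{\log n}{n}}\,.}$$

*Moreover, $\theta>0$ exactly when $k<2$ and $\sigma>\big((2-\rho)\sqrt{1-\rho^2}\big)^{-1}$, where $\rho\in(0,1)$ solves $\rho(2-\rho)(1+\rho)^2=k^2$.*

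This boundary coincides with the scalar boundary of Lu and Li [8], whose parameter is $q=1-\rho$. For the benchmark $k=0.2$, $\sigma=5$, we get $J_\infty\approx0.0371$, and the coefficient of $\sqrt{\log n/n}$ is about $0.0527$.

## 3. Proof of Theorem 1

The converse takes the error covariance of an arbitrary code and builds from it a Gaussian hybrid code that does at least as well.

We use two standard facts.

1. $\Lambda(\Sigma)$ is the smallest of the linear-estimation error matrices $(I-LH)\Sigma(I-LH)^\top+LL^\top$. Hence it is monotone in $\Sigma$. It equals $(\Sigma^{-1}+H^\top H)^{-1}$ when $\Sigma\succ0$.
2. For $Q\succ0$, we have $AA^\top\preceq Q$ if and only if $A^\top Q^{-1}A\preceq I$.

### (a) implies (b)

For a code of length $n$, put $\Sigma_n=\mathsf C(V)$ and $K_n=\mathsf C(V-\mathbb E[V\mid Y^n])$. The conditional mean is at least as good as any other estimator, so

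$$K_n\preceq\mathsf C(V-\hat V),\qquad K_n\preceq\Lambda(\Sigma_n).$$

Expanding $I(M,S^n;Y^n)$ in two ways gives

$$h(Y^n)-h(Z^n)=I(M;Y^n)+h(S^n)-h(S^n\mid M,Y^n).$$

We have $h(S^n\mid M,Y^n)\le h(S^n-\mathbb E[S^n\mid Y^n])$. Apply the Gaussian maximum-entropy bound to this term and to $h(Y^n)$. The result is

$$\det(K_n)_{SS}\,\det(I+H\Sigma_nH^\top)\ge e^{2I(M;Y^n)/n}\det\Sigma_S.$$

Fano's inequality gives $I(M;Y^n)\ge nR-o(n)$. The matrices $K_n$ are bounded, and any limit point satisfies (b).

This argument also works along a subsequence of lengths. When $R=0$, it shows that $(\Sigma_n,K_n)$ itself satisfies (b), for every $n$.

### (b) implies (c)

The block $(K_0)_{SS}$ is positive definite. Put

$$A=K_0\binom{I_d}{0}(K_0)_{SS}^{-1/2}.$$

The upper block of $A$ is $(K_0)_{SS}^{1/2}$, so $A$ has full column rank. The only nonzero block of $K_0-AA^\top$ is a Schur complement of $K_0$. Hence, for every $\varepsilon>0$,

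$$AA^\top\preceq K_0\preceq\Lambda(\Sigma+\varepsilon I).$$

By Facts 1 and 2,

$$0\prec A^\top(\Sigma+\varepsilon I)^{-1}A\preceq I-A^\top H^\top HA=:\Gamma.$$

Set $B=A\Gamma^{-1/2}$, which does not depend on $\varepsilon$. Fact 2 gives $BB^\top\preceq\Sigma+\varepsilon I$ for all $\varepsilon>0$, so $BB^\top\preceq\Sigma$.

Also $I+B^\top H^\top HB=\Gamma^{-1}$. Therefore $K_B=AA^\top\preceq K$, and the left side of (1) equals $\det(K_0)_{SS}\det\Sigma_Y$.

### (c) implies (a)

Adding $\varepsilon I_p$ to the lower right block of $\Sigma$ makes (1) strict, because $H_X\ne0$. By a diagonal argument, we may therefore assume that (1) is strict.

Take independent $U\sim N(0,\Sigma-BB^\top)$, $W\sim N(0,I_d)$ and $Z\sim N(0,I)$. Set $V=U+BW$ and $Y=HV+Z$. By (1), $B_S$ is invertible. The two symbolwise maps are

$$X=U_X+B_XB_S^{-1}(S-U_S),\qquad \mathbb E[V\mid U,Y]=U+K_BH^\top(Y-HU). \tag{2}$$

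The estimation error has covariance $K_B$. Furthermore,

$$I(U;S)=\tfrac12\log\frac{\det\Sigma_S}{(\det B_S)^2},\qquad I(U;Y)=\tfrac12\log\frac{\det\Sigma_Y}{\det(I+B^\top H^\top HB)}.$$

Thus strict inequality in (1) says $R+I(U;S)<I(U;Y)$. This is the hybrid coding condition, with a message added as in [14].

To handle continuous alphabets, we use the following result.

> **Poisson matching lemma** (Li and Anantharam [12]). Let $\{(\xi_j,T_j)\}$ be a Poisson process with intensity $\nu\times\mathrm{Leb}_{[0,\infty)}$. For a probability measure $\mathsf P\ll\nu$, let $\xi_{\mathsf P}$ be the point $\xi_j$ minimizing $T_j/\frac{d\mathsf P}{d\nu}(\xi_j)$. Then $\xi_{\mathsf P}\sim\mathsf P$. For any probability measure $\mathsf Q\ll\nu$,
> $$\Pr(\xi_{\mathsf Q}\ne\xi_{\mathsf P}\mid\xi_{\mathsf P})\le\min\Big\{1,\frac{d\mathsf P/d\nu}{d\mathsf Q/d\nu}(\xi_{\mathsf P})\Big\}.$$

Take $\nu=P_{U^n}\times P_M$. The encoder selects $(U^n,M)=\xi_{\mathsf P}$ with $\mathsf P=P_{U^n|S^n}\times\delta_M$, and applies the first map in (2). The decoder selects $(\hat U^n,\hat M)=\xi_{\mathsf Q}$ with $\mathsf Q=P_{U^n|Y^n}\times P_M$, and applies the second. It replaces its estimate by zero if $\sum_i|\hat V_i|^2>n(1+\operatorname{tr}\Sigma)$.

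The triples $(U_i,V_i,Y_i)$ are exactly i.i.d. with the law above. Given $(M,S^n,U^n)$, the output $Y^n$ is independent of the Poisson process. Writing $\imath$ for information density, the law of large numbers gives

$$\Pr\big((\hat U^n,\hat M)\ne(U^n,M)\big)\le\mathbb E\min\Big\{1,\lceil e^{nR}\rceil e^{\sum_i[\imath(U_i;S_i)-\imath(U_i;Y_i)]}\Big\}\to0.$$

So the empirical second-moment matrices of $V$ and $V-\hat V$ converge in probability to $\Sigma$ and $K_B$. Their norms are at most $\frac2n\sum_i|V_i|^2+O(1)$, which is uniformly integrable. Hence they also converge in $L^1$.

Finally, add the two deviations and the error indicator. Fix a realization of the Poisson process for which the conditional mean of this sum is at most its overall mean. This gives the required deterministic codes. ∎

## 4. Proofs of the corollaries

**Proof of Corollary 2.** Split $L\omega$ into its regression on $S$ and an independent residual, and whiten the residual. The second observation becomes $Y=HV+Z$.

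Write $\omega$ as a linear function of $(S,Z)$ plus an independent term. That term adds a constant to the expected cost. Since $Z=Y-HV$, the rest of the cost has the form $|C_1V+C_2Y+C_3X'|^2$.

Let $\Pi$ be the orthogonal projection onto the range of $C_3$. The component orthogonal to this range does not involve $X'$. Its average expected square is a constant plus $\operatorname{tr}Q_1\Sigma_n$, where

$$Q_1=(C_1+C_2H)^\top(I-\Pi)(C_1+C_2H).$$

The other component, minimized over $X'$, contributes $\operatorname{tr}Q_2K_n$ with $Q_2=C_1^\top\Pi C_1$.

Now apply Theorem 1 with $R=0$, whose converse holds at every $n$. The block matrix inequality is the Schur-complement form of $K\preceq\Lambda(\Sigma)$. The program is convex because $\log\det$ is concave. ∎

**Proof of Corollary 3.** Bounded power makes $\Sigma_n$ and $K_n$ bounded, so in the converse we may pass to a convergent subsequence. It remains to evaluate (c). Write

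$$\Sigma=\begin{pmatrix}\sigma^2&\sigma w\\ \sigma w&t^2-1\end{pmatrix},\qquad B=\binom{\sigma\beta}{\ell},\quad\beta>0.$$

The power is $\sigma^2+t^2-1-2\sigma w$, and the distortion is $(\gamma_0\sigma\beta+\gamma_1\ell)^2/(1+\ell^2)$. Condition (1) reads $\beta^2t^2/(1+\ell^2)\ge e^{2R}$.

Shrinking $B$ by a scalar factor preserves $BB^\top\preceq\Sigma$ and does not increase the distortion. So we may assume equality in (1). With $r=\ell/\sqrt{1+\ell^2}$, we then have

$$\beta=\frac{e^R}{\sqrt\tau},\qquad \ell=\frac{rt}{\sqrt\tau},\qquad t^2-1-\ell^2=\frac{t^2(\tau-1)}{\tau}.$$

The distortion now has the stated form. The condition $BB^\top\preceq\Sigma$ becomes $\tau\ge e^{2R}$ together with

$$\Big|w-\frac{e^Rrt}{\tau}\Big|\le\frac t\tau\sqrt{(\tau-1)(\tau-e^{2R})}.$$

The largest admissible $w$ gives the stated power. ∎

The power constraint in [4] is imposed on each message. By the $L^1$ convergence in Section 3, discarding the worse half of the messages shows that this gives the same closed region.

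**Noisy state amplification.** In [10], the state is $S_0\sim N(0,Q)$ and the channel noise has variance $N$. The sender sees $S_0$ through Gaussian noise of variance $\sigma_u^2$.

Let $S$ be the sender's conditional mean of $S_0$. Its variance is $\sigma^2=Q^2/(Q+\sigma_u^2)$. Put $N'=Q-\sigma^2$, and choose units in which $N+N'=1$.

Let $X$ be $S$ plus the transmitted signal, and let $Z$ be $S_0-S$ plus the channel noise. Then $Y=X+Z$ and

$$S_0=S+N'Z+\omega'=(S-N'X)+N'Y+\omega',$$

where $\omega'\sim N(0,NN')$ is independent of $(S,Z)$. So the exact region is that of Corollary 3, with $(\gamma_0,\gamma_1)=(1,-N')$ and with $D$ replaced by $D-NN'$.

## 5. Proof of Theorem 4

### 5.1 The limit and the two regimes

Take $R=0$ and $(\gamma_0,\gamma_1)=(0,1)$ in Corollary 3. The bound on $k^2P+D$ becomes $\Phi(t,r)$, and negative $r$ is never useful. By Corollary 2, $J_n\ge J_\infty$ for all $n$.

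If $\theta=0$, then $X=\sqrt{t^2-1}\,G$ with its linear estimator has cost exactly $J_\infty$.

Suppose $\theta>0$. Then $r>0$, since $\partial_r\Phi<0$ at $r=0$. So the minimizer is a stationary point. With $\mu=r(1+r)$, stationarity reads

$$k^2\sigma=\mu(1+r)t,\qquad k^2=\mu(1+r)+\mu/t^2. \tag{3}$$

Conversely, by convexity, a positive solution of (3) with $\theta>0$ is the minimizer.

For fixed $k$, parametrize the positive solutions of (3) by $r$. As $r$ increases from $0$ to the root of $r(1+r)^2=k^2$, both $t$ and $\sigma$ increase from $0$ to $\infty$. Along this curve,

$$\mu\theta=r(2-r)(1+r)^2-k^2.$$

The condition $\theta>0$ forces $r<1$, and $r(2-r)(1+r)^2$ increases from $0$ to $4$ on $[0,1]$. If $k<2$, then $r<1$ along the whole curve. Thus $\theta>0$ exactly when $k<2$ and $r>\rho$. At $r=\rho$ we have $t=(1-\rho^2)^{-1/2}$, which gives the stated threshold for $\sigma$.

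From now on assume $\theta>0$, and put $v=\theta-\theta^2/2$.

### 5.2 Upper bound: a spherical hybrid code

Set

$$\beta=\frac1{t\sqrt{1-r^2}}<1,\qquad \alpha=\sqrt{1-\beta^2},\qquad a=t\alpha,\qquad \ell=rt\beta.$$

Then $a^2+\ell^2=t^2-1$, $\ 1+\ell^2=(1-r^2)^{-1}$, and $\alpha^2(1-r^2)=\theta$.

The normalized area $\Omega(\psi)$ of a spherical cap of angle $\psi\le\pi/2$ in $\mathbb R^n$ satisfies

$$\frac{\sin^{n-1}\psi}{2n}\le\Omega(\psi)\le\frac{\sin^{n-1}\psi}{2}. \tag{4}$$

Indeed, with $s=\sin\psi$, the area is $s^{n-1}\int_{|y|\le1}(1-s^2|y|^2)^{-1/2}dy$, where $y\in\mathbb R^{n-1}$. Bound the integral by its values at $s=0$ and $s=1$. Then use that the unit $n$-ball has at most twice the volume of the unit $(n-1)$-ball.

**The code.** Fix $\eta>\eta'>1$. Put $x=\eta\sqrt{v\log n/n}$ and $x'=\eta'\sqrt{v\log n/n}$. Draw

$$N=\big\lceil n^2(\beta e^x)^{-(n-1)}\big\rceil$$

independent uniform unit vectors as codewords.

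The first controller finds the codeword $u$ closest in angle to $G$. Let $u_\perp$ be the unit vector along $G-(G\cdot u)u$. It sets

$$X=\sqrt n\,(au+\ell u_\perp).$$

The second controller finds the codeword $\hat u$ closest in angle to $Y=X+Z$. It outputs $(1-r^2)a\sqrt n\,\hat u+r^2Y$. We bound the cost averaged over the codebook.

**Control cost.** Let $\psi$ be the angle between $u$ and $G$. It is independent of $|G|$. Put $\psi_0=\arcsin(\beta e^x)$ and $\psi_1=\arctan(\ell/a)$. Since $r<1$, we have $\sin\psi_1<\beta$.

By (4), $\Pr(\psi>\psi_0)\le e^{-n/2}$, and $\Pr(\psi<\psi_1)\le N\Omega(\psi_1)$ is exponentially small. On $[\psi_1,\psi_0]$, the function $a\cos\psi+\ell\sin\psi$ is decreasing. So on this interval it is at least

$$a\sqrt{1-\beta^2e^{2x}}+\ell\beta e^x=t-\frac{1+x}{t(1+r)}+O(x^2).$$

We have $G\cdot X=\sqrt n\,|G|(a\cos\psi+\ell\sin\psi)$, $\ |X|^2=n(t^2-1)$, and $\mathbb E|G|=\sqrt n\,(1-O(1/n))$. Using (3),

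$$\frac{k^2}{n}\mathbb E|X-\sigma G|^2\le J_\infty-r^2+2\mu x+O(x^2). \tag{5}$$

**Decoding error.** The chosen index depends on the codebook. We treat this dependence as in Lemma 1 of [1].

Condition on $G$, $Z$, the chosen index and $u$. Each other codeword is then uniform outside the cap of angle $\psi$ around $G$. If $\psi\le\pi/2$, its density is at most twice the uniform density.

Let $\chi$ be the angle between $u$ and $Y$. Suppose that $\psi,\chi\le\pi/2$ and $\sin\chi\le\beta e^{x'}$. By (4), the conditional error probability is then at most

$$N\sin^{n-1}\chi\le2n^2e^{-(n-1)(x-x')}=o(1/n).$$

To control $\chi$, decompose $Z=\sqrt n\,(\zeta_1u+\zeta_2u_\perp)+Z_0$ orthogonally, and put $\zeta_3=|Z_0|^2/n-1$. Then

$$\cot^2\chi=\frac{(a+\zeta_1)^2}{(\ell+\zeta_2)^2+1+\zeta_3}.$$

Outside an event of probability $O(e^{-cn^{1/3}})$, for some $c>0$, we have $|\zeta|\le n^{-1/3}$. There $\chi<\pi/2$, and Taylor expansion gives

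$$\log\sin\chi=\log\beta+\Upsilon+O(n^{-2/3}),\qquad \Upsilon=-\frac\alpha t\zeta_1+\theta\ell\zeta_2+\frac\theta2\zeta_3.$$

The variables $\sqrt n\zeta_1$, $\sqrt n\zeta_2$ and $|Z_0|^2$ are independent. The first two are standard normal, and the third is chi-square with $n-2$ degrees of freedom. Since

$$\frac{\alpha^2}{t^2}+\theta^2\ell^2+\frac{\theta^2}2=\Big(\theta-\frac{\theta^2}{1-r^2}\Big)+\frac{\theta^2r^2}{1-r^2}+\frac{\theta^2}2=v,$$

we get $\log\mathbb Ee^{\lambda n\Upsilon}=n\lambda^2v/2+O(n\lambda^3+\lambda)$ for small $\lambda>0$. Chernoff's bound with $\lambda=x'/v$ now yields

$$\Pr(\hat u\ne u)\le n^{-\eta'^2/2+o(1)}+o(1/n)=o(n^{-1/2}).$$

**Estimation cost.** The estimation error equals $(1-r^2)\ell\sqrt n\,u_\perp-r^2Z$, plus a vector of norm at most $2a\sqrt n\,\mathbf 1\{\hat u\ne u\}$. The first vector has mean square $nr^2$. Since $|Z|\le2\sqrt n$ except with exponentially small probability, the estimation cost is at most $r^2+o(n^{-1/2})$.

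Add this to (5), fix a codebook that is at least as good as the average, and let $\eta\downarrow1$. This proves

$$J_n\le J_\infty+(2\mu+o(1))\sqrt{v\log n/n}. \tag{6}$$

### 5.3 An exact identity for the excess cost

Take any $X=f(G)$, and let $J(f)$ be its cost with the optimal estimator. For a random vector $A$ in $\mathbb R^n$, write

$$\|A\|^2=\tfrac1n\mathbb E|A|^2,\qquad \hat A=\mathbb E[A\mid Y],\qquad \tilde A=A-\hat A.$$

Note that $\tilde Z=-\tilde X$. Define

$$T=X-tG+\frac r{1+r}Z,\qquad \Delta_1=\hat T,\qquad \Delta_2=\tilde X-rt\tilde G.$$

Let $\mathcal D$ be the relative entropy of the law of $(Y/t,\ t\tilde G)$ with respect to $N(0,I_{2n})$.

**Lemma 5.** *For every $n$ and $f$,*

$$J(f)-J_\infty=\frac{2\mu}{n}\mathcal D+\mu(1+r)\|\Delta_1\|^2+(1+r)\|\Delta_2\|^2.$$

*Proof.* The map $(G,Z)\mapsto(G,Y)\mapsto(\tilde G,Y)\mapsto(Y/t,t\tilde G)$ consists of two shears and a volume-preserving linear map. It therefore preserves differential entropy, which gives

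$$\frac{2\mathcal D}{n}=\frac{\|Y\|^2}{t^2}+t^2\|\tilde G\|^2-2. \tag{7}$$

By (3),

$$k^2\|X-\sigma G\|^2=k^2\sigma^2+\mu(1+r)\big(\|X-tG\|^2-t^2\big)+\frac{\mu}{t^2}\big(\|Y\|^2-1\big).$$

Since $Z$ is independent of $(G,X)$,

$$\|X-tG\|^2+\frac{r^2}{(1+r)^2}=\|T\|^2=\|\Delta_1\|^2+\Big\|\frac{\tilde X}{1+r}-t\tilde G\Big\|^2.$$

Expanding squares shows that

$$\mu(1+r)\Big\|\frac{\tilde X}{1+r}-t\tilde G\Big\|^2+\|\tilde X\|^2=(1+r)\|\Delta_2\|^2+\mu t^2\|\tilde G\|^2.$$

Substitute these three equalities and (7) into $J(f)=k^2\|X-\sigma G\|^2+\|\tilde X\|^2$. We obtain the claimed identity, with the constant

$$k^2\sigma^2-\mu(1+r)t^2-\mu/t^2-r^3+2\mu$$

in place of $J_\infty$. By (3), this constant equals $\Phi(t,r)$. ∎

Put $\Delta=\mu\Delta_1+(1+r)\Delta_2$. Substituting $\Delta_1=T-\tilde T$ gives

$$\tilde X=\Delta-\mu(X-tG)-r^2Z. \tag{8}$$

Thus $\hat X-r^2Y$, which the second controller knows, differs only by $\Delta$ from a function of $G$. In this sense every nearly optimal strategy contains the shared codeword of a hybrid code.

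### 5.4 Lower bound

We show that this structure forces $\mathcal D$ to be at least of order $\sqrt{n\log n}$. Changing the noise law to get finite-dimensional bounds appears in [7]. Perturbing along the gradient of a semiconvex log-density is in the spirit of Eldan and Lee [13].

Choose $f=f_n$ with $J(f)\le J_n+1/n$. By (6) and Lemma 5, each of $\mathcal D/n$, $\|\Delta_2\|^2$ and $\|\Delta\|^2$ is $O(\sqrt{\log n/n})$. Also $\|X\|$ is bounded. Below, limits of random variables are in probability, and $o_P,O_P$ have their usual meanings.

**Step 1: the log-density of the output.** Let $F=\log(p_Y/\varphi_t)$, where $\varphi_t$ is the density of $N(0,t^2I_n)$. We have

$$p_Y(y)=(2\pi)^{-n/2}e^{-|y|^2/2}\,\mathbb Ee^{y\cdot X-|X|^2/2}.$$

It follows that $F(y)+|y|^2/2$ is smooth and convex, and that $\nabla\log p_Y(Y)=-\hat Z$. Using (8),

$$\nabla F(Y)=Y/t^2-Z-\tilde X=b-\theta Z-\Delta, \tag{9}$$

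where $b=X/t^2+\mu(X-tG)$ is a function of $G$ alone.

Data processing and the definition of $F$ give

$$\mathcal D\ge\mathbb EF(Y),\qquad \Pr(F(Y)<-z)\le e^{-z}\quad(z\ge0). \tag{10}$$

**Step 2: $|b|^2/n\to\theta-\theta^2$.** An event of probability at most $e^{-cn}$ under $N(0,I_{2n})$ has probability at most $(\mathcal D+\log2)/(cn)=o(1)$ under the law of $(Y/t,t\tilde G)$. Therefore

$$|Y|^2/n\to t^2,\qquad |t\tilde G|^2/n\to1,\qquad Y\cdot\tilde G/n\to0.$$

Since $\|\Delta_2\|\to0$, we get $|\tilde X|^2/n\to r^2$ and $Y\cdot\tilde X/n\to0$.

Independence gives $X\cdot Z/n\to0$ and $G\cdot Z/n\to0$. Hence $Y\cdot Z/n\to1$ and, by (8), $\tilde X\cdot Z/n\to-r^2$.

The middle expression in (9) now yields

$$|\nabla F(Y)|^2/n\to\theta,\qquad \nabla F(Y)\cdot Z/n\to-\theta.$$

The claim follows from $b=\nabla F(Y)+\theta Z+\Delta$.

**Step 3: perturbing the noise.** Fix $\eta\in(0,1)$ and put

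$$\delta=\eta\sqrt{\frac{\log n}{nv}},\qquad s=\frac{\delta\theta}2,\qquad Z'=(1+s)Z-\delta b,\qquad Y'=X+Z'.$$

Let $\mathcal L$ be the log-likelihood ratio of the law of $(G,Z')$ to that of $(G,Z)$, evaluated at $(G,Z')$. Then

$$\begin{aligned}\mathcal L&=-n\log(1+s)-\tfrac12|Z|^2+\tfrac12|Z'|^2\\&=n\big[s+\tfrac{s^2}2-\log(1+s)\big]+\big(s+\tfrac{s^2}2\big)(|Z|^2-n)-(1+s)\delta\,b\cdot Z+\tfrac12\delta^2|b|^2.\end{aligned}$$

The first term is $ns^2+o(1)$, and the two middle terms are $O_P(\sqrt{\log n})$. By Step 2,

$$\mathcal L=\tfrac12n\delta^2(v+o_P(1))=\big(\eta^2/2+o_P(1)\big)\log n.$$

Choose $\kappa$ with $\eta^2/2<\kappa<1/2$. For any measurable set $\mathcal A$,

$$\Pr((G,Z')\in\mathcal A)\le\Pr(\mathcal L>\kappa\log n)+n^\kappa\Pr((G,Z)\in\mathcal A).$$

So sets of probability $O(\sqrt{\log n/n})$ for $(G,Z)$ have vanishing probability for $(G,Z')$. Apply this, for each fixed $\gamma>0$, to the sets

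$$\{(g,z):|\nabla F(f(g)+z)-b(g)+\theta z|^2>\gamma n\}$$

and

$$\{(g,z):F(f(g)+z)<-\log n\}.$$

The first has probability at most $\|\Delta\|^2/\gamma$, by (9) and Markov's inequality. The second has probability at most $1/n$, by (10). Since also $|Z'-Z|=O_P(\sqrt{\log n})$, we conclude that

$$\nabla F(Y')=b-\theta Z+o_P(\sqrt n),\qquad \Pr(F(Y')\ge-\log n)\to1.$$

**Step 4: conclusion.** We have $Y-Y'=\delta(b-\theta Z/2)$. Convexity of $F+|\cdot|^2/2$ gives

$$\begin{aligned}F(Y)&\ge F(Y')+\nabla F(Y')\cdot(Y-Y')-\tfrac12|Y-Y'|^2\\&\ge\delta n\big(\theta-\theta^2+\theta^2/2-o_P(1)\big)-O_P(\log n)\\&=(\eta-o_P(1))\sqrt{v\,n\log n}.\end{aligned}$$

By (10), the negative part of $F(Y)$ has mean at most 1. Hence

$$\mathcal D\ge\mathbb EF(Y)\ge(\eta-o(1))\sqrt{v\,n\log n}.$$

Apply Lemma 5 and let $\eta\uparrow1$. This gives

$$J_n\ge J_\infty+(2\mu-o(1))\sqrt{v\log n/n},$$

which matches (6). ∎
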